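\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\CKhr}{CKhr}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\title{Khovanov homology detects the links of the singularities $D_{2k+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

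\begin{document}

\begin{abstract}
We prove that Khovanov homology with $\bZ/2$ coefficients detects the union of the torus knot $T(2,m)$ and its braid axis for every odd $m\ge 3$. We also classify the two-component links whose reduced Khovanov module has at most four non-free summands. The proofs use the spectral sequences of Nahm and Ballinger, and sutured Floer homology with twisted coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset S^3$ be an oriented link, and let $\Kh(L)$ be its bi-graded Khovanov homology \cite{Kho}. Coefficients are taken in $\bF=\bZ/2$ unless stated otherwise. We say that Khovanov homology \emph{detects} $L$ if every oriented link with the same bi-graded homology is isotopic to $L$.

The first detection theorem, for the unknot, is due to Kronheimer and Mrowka \cite{KM}. It was followed by theorems for the trefoils \cite{BS1}, the figure-eight knot \cite{BDLLS}, the cinquefoils \cite{BHS}, and the knot $5_2$ \cite{BS2}. For links, there are results on the unlinks \cite{HN,BaSe}, the Hopf links \cite{BSX}, the forests of unknots \cite{XZ1}, and a number of links with few crossings \cite{XZ2,Mar,LXZ,BD}.

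This paper adds an infinite family to the list. For $m\in\bZ$, let $L_m$ be the closure of the $3$--braid $\sigma_1^m\sigma_2\sigma_1^2\sigma_2$. If $m$ is odd, then $L_m$ is the union of the torus knot $T(2,m)$ and its braid axis, and the linking number is $2$. If in addition $m\ge3$, then $L_m$ is the link of the simple singularity $D_{m+2}$, which is given by $y(x^2+y^m)=0$.

\begin{Theorem}\label{thm_detect}
Let $m$ be an odd integer with $|m|\ge 3$. Then Khovanov homology detects $L_m$, with any choice of orientation.
\end{Theorem}

\begin{remark}
The link $L_3$ is L7n1 or its mirror image, and this case is due to Li, Xie, and Zhang \cite{LXZ}. As far as we know, Theorem \ref{thm_detect} gives the first infinite family of prime links with a knotted component that are detected by Khovanov homology. It does not imply that the knots $T(2,m)$ themselves are detected.
\end{remark}

The ranks of $\Kh(L_m)$ are unbounded, so the theorem cannot be deduced from a classification of links of small rank. We use a smaller invariant instead. Suppose $L=K_1\cup K_2$, and choose base points $p_i\in K_i$. Let $\Khr(L)$ be the Khovanov homology reduced at $p_1$. The point $p_2$ defines an operator $X$ on $\Khr(L)$ of bi-degree $(0,-2)$ with $X^2=0$, and the resulting module is an invariant of the ordered link \cite{HN}. Define
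$$
\rho(L)=\dim(\ker X/\im X).
$$
Thus $\rho(L)$ is the number of non-free indecomposable summands of $\Khr(L)$ over $\bF[X]/(X^2)$. It is even, because $\dim\Khr(L)$ is even. Lipshitz and Sarkar \cite{LS} proved that $\rho(L)=0$ if and only if $L$ is split. We determine the links that realize the next two values.

\begin{Theorem}\label{thm_classify}
Let $L$ be a two-component link in $S^3$, considered without orientation.
\begin{enumerate}
\item $\rho(L)=2$ if and only if $L$ is the Hopf link.
\item $\rho(L)=4$ if and only if $L$ is isotopic to $L_m$ for some odd integer $m$.
\end{enumerate}
\end{Theorem}

Since $\dim\Kh(L)=2\dim\Khr(L)\ge2\rho(L)$, this extends the classification of two-component links with $\dim\Kh(L)\le 8$ in \cite{XZ1,XZ2}. Theorem \ref{thm_detect} makes no assumption on the module structure. To deduce it from Theorem \ref{thm_classify}, we show that the bi-grading of $\Khr(L_m)$ leaves only one possibility for $X$.

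The proof of Theorem \ref{thm_classify} has two further consequences. Let $\Delta_L(t_1,t_2)$ be the two-variable Alexander polynomial, and let $\|\Delta_L\|$ be its $\ell^1$--norm.

\begin{Corollary}\label{cor_lk}
Every two-component link $L=K_1\cup K_2$ satisfies
$$
\dim\Kh(L)\ \ge\ 2\rho(L)\ \ge\ 4\|\Delta_L\|\ \ge\ 4\,|\lk(K_1,K_2)|.
$$
\end{Corollary}

\begin{Corollary}\label{cor_hyp}
Every hyperbolic two-component link satisfies $\rho(L)\ge 8$.
\end{Corollary}

These bounds are attained by the torus links $T(2,2l)$ with $l\ne0$ and by the Whitehead link respectively. Corollary \ref{cor_lk} strengthens the inequality $\dim\Kh(L)\ge\|(t_1-1)(t_2-1)\Delta_L\|$ used in \cite{XZ1,XZ2}.

\section{Preliminaries}

We first recall three facts about Khovanov homology. By \cite[Corollary 3.2.C]{Shu}, $\Kh(L)$ is the sum of two copies of $\Khr(L)$ with quantum gradings shifted by $\pm1$. In particular, $\Kh(L)$ determines the bi-graded group $\Khr(L)$, whichever component carries the base point. By \cite[Theorem 1.1]{Nah} and \cite{OS:double}, every knot $K$ satisfies
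\begin{equation}\label{eq_rank}
\dim\HFK(K)\le\dim\Khr(K),\qquad \dim\HF(\Sigma(K))\le\dim\Khr(K),
\end{equation}
where $\Sigma$ denotes the double branched cover. By \cite[Corollary 1.6]{BaSe},
\begin{equation}\label{eq_BS}
\dim\Kh(K_1\cup K_2)\ge\dim\Kh(K_1)\cdot\dim\Kh(K_2).
\end{equation}

Next we review twisted coefficients; see \cite[Section 8]{OS:prop}, and see \cite{Ju1} for sutured Floer homology. Let $\Lambda=\bF(T)$. Given an admissible Heegaard diagram of a balanced sutured manifold $(Y,\gamma)$, let $\omega$ be an integer combination of the multiplicity functions at finitely many points of the diagram. Counting each holomorphic disk $\phi$ with the weight $T^{\omega(\phi)}$ defines a $\Lambda$--vector space $\SFH(Y,\gamma;\omega)$, graded by Spin$^c$ structures. It depends only on $(Y,\gamma)$ and on the restriction of $\omega$ to the group of periodic domains, which is $H_2(Y;\bZ)$. If this restriction is zero, we recover $\SFH(Y,\gamma)\otimes\Lambda$. The same notation applies to $\HF$ and $\HFK$. Dimensions of twisted groups are taken over $\Lambda$.

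\begin{Theorem}[{\cite[Theorems 1.3 and 1.4]{Ju2}}]\label{thm_Juhasz}
Let $(Y,\gamma)$ be a balanced sutured manifold.
\begin{enumerate}
\item Suppose $(Y',\gamma')$ is obtained by decomposing along a surface $S$ without closed components. Assume that in each component of $R(\gamma)$, the closed curves of $\partial S$ are parallel, coherently oriented, and boundary-coherent. Then $\SFH(Y',\gamma';\omega|_{Y'})$ is the summand of $\SFH(Y,\gamma;\omega)$ given by the Spin$^c$ structures that are outer with respect to $S$.
\item If $(Y,\gamma)$ is taut, then $\SFH(Y,\gamma;\omega)\neq0$.
\end{enumerate}
\end{Theorem}

The theorem is stated in \cite{Ju2} for $\omega=0$, and the proof applies to all $\omega$. Indeed, (1) is proved by constructing a map from a diagram of $Y'$ to a diagram of $Y$. This map induces a bijection onto the outer generators and onto the domains counted by the differential between them, so we only need to pull back $\omega$. Part (2) follows by applying (1) along a hierarchy that ends in a product.

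The next inequality is the one used by Hedden and Mark \cite{HM} to bound fractional Dehn twist coefficients.

\begin{Proposition}\label{prop_triangle}
Let $Y$ be a compact oriented $3$--manifold with torus boundary, let $\mu,\lambda$ be a basis of $H_1(\partial Y)$, and let $\omega$ be the intersection number with the core of the Dehn filling $Y(\mu)$. Then for all $N\ge1$,
$$
N\dim\HF(Y(\mu);\omega)\le\dim\HF(Y(\lambda))+\dim\HF(Y(\lambda+N\mu)).
$$
The same inequality holds for the groups $\HFK$ of a null-homologous knot in $Y$.
\end{Proposition}

\begin{proof}
The two groups on the right fit into an exact triangle with the homology of $C\otimes\bF[T^{\pm1}]/(T^N-1)$, where $C$ is the twisted complex of $Y(\mu)$ over $\bF[T^{\pm1}]$; see \cite[Theorem 9.14]{OS:prop} and \cite[Section 3]{HM}. For a knot, the maps and homotopies in the proof of this triangle are filtered by the second base point, as in \cite[Section 8]{OS:knot}, and we pass to the associated graded complexes. Since $\bF[T^{\pm1}]$ is a principal ideal domain, each free summand of $H_*(C)$ contributes $N$ to the dimension of the third term.
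\end{proof}

We also need the following theorem of Hanselman, Rasmussen, and Watson.

\begin{Theorem}[\cite{HRW}]\label{thm_HRW}
If a closed oriented $3$--manifold $Y$ contains a separating incompressible torus, then $\dim\HF(Y)\ge5$.
\end{Theorem}

\section{Proof of Theorem \ref{thm_classify}}

Let $L=K_1\cup K_2$. Let $E$ be its exterior, let $\mu_i$ be the meridian of $K_i$, and let $\gamma$ consist of two meridional sutures on each boundary torus. The group $H_2(E)\cong\bZ$ is generated by a boundary torus.

\begin{Definition}
Let $\cH(L)=\SFH(E,\gamma;\omega)$, where $\omega\colon H_2(E)\to\bZ$ is an isomorphism.
\end{Definition}

This is link Floer homology with twisted coefficients. It has a relative Alexander grading by $H_1(E)\cong\bZ^2$, and its graded Euler characteristic is $(t_1-1)(t_2-1)\Delta_L$ up to a unit \cite{OS:link}. Lipshitz and Sarkar \cite{LS} compared $\rho(L)$ with the twisted Floer homology of $\Sigma(L)$. We make a similar comparison with $\cH(L)$, by passing through a family of knots.

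\begin{Lemma}\label{lem_growth}
We have $\dim\cH(L)\le2\rho(L)$. If $\det(L)\neq0$, then we also have $\dim\HF(\Sigma(L))\le\rho(L)$.
\end{Lemma}

\begin{proof}
Choose a diagram in which $p_1$ and $p_2$ lie on the boundary of a common region, and join $K_1$ to $K_2$ by a band across this region next to the base points. Let $J_N$ be the resulting knot when the band has $N$ full twists. Place its base point at $p_1$.

The Khovanov complex of a two-strand twist with $2N$ crossings is homotopy equivalent to a chain consisting of the identity tangle and $2N$ turnback tangles. Over $\bF$, each map between consecutive turnbacks is the sum of the dots on the two arcs (see \cite[Section 6.2]{Kho} and \cite{BN}). The turnback closes up to $L$. Hence $\CKhr(J_N)$ is homotopy equivalent to the cone of a map between $\CKhr(J_0)$ and the total complex of
$$
\CKhr(L)\xrightarrow{X}\CKhr(L)\xrightarrow{X}\cdots\xrightarrow{X}\CKhr(L),
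$$
where there are $2N$ terms. On the second page of the spectral sequence of this double complex, every column except the first and the last has dimension $\rho(L)$. Therefore
\begin{equation}\label{eq_growth}
\dim\Khr(J_N)\le2N\rho(L)+O(1)\qquad\text{as }N\to\infty.
\end{equation}

Let $c$ be a small circle around the band, so that $\lk(c,J_0)=0$. Then $J_N$ is the image of $J_0$ under $\pm1/N$--surgery on $c$. Under $0$--surgery, $J_0$ becomes a knot $J_\infty\subset S^1\times S^2$ that meets a non-separating sphere twice. This sphere gives an annulus in the exterior of $J_\infty$ with meridional boundary, and we put one boundary curve in each of $R_+$ and $R_-$. Decomposing along this annulus yields $(E,\gamma)$. A boundary torus of $E$ is the sphere tubed along an arc of $J_\infty$, so it has intersection number $\pm1$ with the core of the surgery. By Theorem \ref{thm_Juhasz}(1) and Proposition \ref{prop_triangle},
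$$
N\dim\cH(L)\le N\dim\HFK(J_\infty;\omega)\le\dim\HFK(J_0)+\dim\HFK(J_N).
$$
The first statement follows from \eqref{eq_rank} and \eqref{eq_growth} by letting $N\to\infty$.

Now let $Y$ be the double branched cover of the complement of a ball containing the twists. There is a basis $\mu,\lambda$ of $H_1(\partial Y)$ such that $Y(\mu)=\Sigma(L)$ and $Y(\lambda+2N\mu)=\Sigma(J_N)$. If $\det(L)\ne0$, then $H_2(\Sigma(L))=0$, so Proposition \ref{prop_triangle} gives
$$
2N\dim\HF(\Sigma(L))\le\dim\HF(\Sigma(J_0))+\dim\HF(\Sigma(J_N)).
$$
The second statement follows in the same way.
\end{proof}

The advantage of twisted coefficients is that the factor $(t_1-1)(t_2-1)$ can be removed at the level of homology. The operators $\Phi_i,\Psi_i$ below are the base point maps of Sarkar \cite{Sar} and Zemke \cite{Zem}. As is usual for a matrix factorization of a non-degenerate quadratic form, they generate a Clifford algebra.

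\begin{Lemma}\label{lem_Clifford}
There is a graded subspace $\cH_0(L)\subset\cH(L)$ such that $\cH(L)$ is the sum of four copies of $\cH_0(L)$, with Alexander gradings shifted by the vertices of a unit square spanned by $\pm\mu_1$ and $\pm\mu_2$. The graded Euler characteristic of $\cH_0(L)$ is $\Delta_L$ up to a unit.
\end{Lemma}

\begin{proof}
Take an admissible diagram of $L$ with base points $w_i,z_i$ on $K_i$. Let $A_i$ and $B_i$ be the components of the complements of the $\alpha$--curves and the $\beta$--curves that contain $w_i$ and $z_i$. The periodic domains are generated by $A_1-B_1=B_2-A_2$. Hence
$$
c_i:=T^{\omega(A_i)}+T^{\omega(B_i)}\neq0\qquad(i=1,2).
$$
Let $d$ count all holomorphic disks $\phi$ of index one, with the weights
$$
T^{\omega(\phi)}\prod_{i}U_i^{n_{w_i}(\phi)}V_i^{n_{z_i}(\phi)}.
$$
The ends of the index-two moduli spaces are broken disks and boundary degenerations, and each of $A_i,B_i$ contributes one boundary degeneration modulo $2$ by \cite[Theorem 5.5]{OS:link}. Therefore
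\begin{equation}\label{eq_curved}
d^2=c_1U_1V_1+c_2U_2V_2 .
\end{equation}
The constant term of $d$ computes $\cH(L)$. By the linear terms of \eqref{eq_curved}, the coefficients of $U_i$ and $V_i$ in $d$ induce operators $\Phi_i$ and $\Psi_i$ on $\cH(L)$. By the quadratic terms,
$$
\Phi_i^2=\Psi_i^2=0,\qquad\Phi_i\Psi_i+\Psi_i\Phi_i=c_i,
$$
and operators with different indices commute. Put $\cH_0(L)=\ker\Psi_1\cap\ker\Psi_2$. Since $c_1,c_2$ are invertible, these relations imply that
$$
\cH(L)=\cH_0(L)\oplus\Phi_1\cH_0(L)\oplus\Phi_2\cH_0(L)\oplus\Phi_1\Phi_2\cH_0(L),
$$
and that each summand is isomorphic to $\cH_0(L)$. The operator $\Phi_i$ shifts the Alexander grading by $\pm\mu_i$ and reverses the mod $2$ Maslov grading, which gives the Euler characteristic.
\end{proof}

Lemmas \ref{lem_growth} and \ref{lem_Clifford} yield
\begin{equation}\label{eq_main}
\rho(L)\ge2\dim\cH_0(L)\ge2\|\Delta_L\|.
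\end{equation}
Write $l=|\lk(K_1,K_2)|$. The Torres formula \cite{Tor} states that, up to a unit,
\begin{equation}\label{eq_Torres}
\Delta_L(t,1)=(1+t+\cdots+t^{l-1})\,\Delta_{K_1}(t),
\end{equation}
and similarly for $\Delta_L(1,t)$. The right-hand side is zero when $l=0$.

\begin{proof}[Proof of Corollary \ref{cor_lk}]
By \eqref{eq_Torres} we have $|\Delta_L(1,1)|=l$. Now apply \eqref{eq_main}.
\end{proof}

Let $x$ be the Thurston norm on $H^1(E;\bR)$, and let $\mathcal A$ be the set of Alexander gradings in which $\cH_0(L)$ is non-zero. The next lemma is a twisted version of one half of the norm detection theorem of Ozsv\'ath and Szab\'o \cite{OS:norm}.

\begin{Lemma}\label{lem_norm}
If $L$ is not split, then $\mathcal A\neq\emptyset$, and every $\xi\in H^1(E;\bR)$ satisfies
$$
x(\xi)\le\max_{a,a'\in\mathcal A}\xi(a-a').
$$
\end{Lemma}

\begin{proof}
By continuity and homogeneity, we may assume that $\xi$ is integral and that $\xi(\mu_1),\xi(\mu_2)\neq0$. Put $\nu=|\xi(\mu_1)|+|\xi(\mu_2)|$. The manifold $E$ is irreducible and has incompressible boundary. Represent $\xi$ by an incompressible surface $S$ with $\chi(S)=-x(\xi)$ that has no closed components and has coherently oriented boundary on each torus. Arrange that $\partial S$ meets the sutures minimally, that is, in $2\nu$ points.

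Decomposing $(E,\gamma)$ along $S$ or $-S$ gives a sutured manifold in which $R_+$ and $R_-$ are copies of $S$. It is taut because $S$ is incompressible and norm-minimizing. By Theorem \ref{thm_Juhasz}, $\cH(L)$ is non-zero in Spin$^c$ structures $\mathfrak s_+$ and $\mathfrak s_-$ that are outer for $S$ and $-S$ respectively. By \cite[Lemmas 3.9 and 3.10]{Ju2}, for a fixed boundary trivialization $\tau$ we have
$$
\langle c_1(\mathfrak s_\pm,\tau),\pm[S]\rangle=\chi(S)-\nu\mp r(S,\tau),
$$
where $r(S,\tau)$ is a rotation number along $\partial S$. Adding the two equations and dividing by $2$ gives $|\xi(\mathfrak s_+-\mathfrak s_-)|=x(\xi)+\nu$. The square in Lemma \ref{lem_Clifford} has width $\nu$ in the direction $\xi$, and the inequality follows.
\end{proof}

\begin{Lemma}\label{lem_annulus}
If $L$ is not split and $\rho(L)\le6$, then $E$ contains a properly embedded annulus whose boundary consists of one essential curve on each boundary torus.
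\end{Lemma}

\begin{proof}
By \eqref{eq_main}, $\dim\cH_0(L)\le3$. If $\mathcal A$ has three points, then they are the exponents of $\Delta_L$, and they are collinear by the symmetry of $\Delta_L$. So $\mathcal A$ lies on a line in every case, and Lemma \ref{lem_norm} gives a non-zero integral class $\xi$ with $x(\xi)=0$.

Disks and closed surfaces are trivial in $H_2(E,\partial E)$. Hence a norm-minimizing surface for $\xi$ has an annulus component $A$ with $[A]\ne0$. Its boundary curves are essential, since otherwise $A$ would be homologous to a disk. The class $[A]$ is primitive because $A$ is connected. The map $H_2(E,\partial E)\to H_1(\partial E)$ is injective with torsion-free cokernel, so $[\partial A]$ is primitive as well. Therefore the two boundary curves cannot lie on the same torus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_hyp}]
The annulus in Lemma \ref{lem_annulus} is essential, and $\rho(L)$ is even.
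\end{proof}

\begin{Lemma}\label{lem_knotted}
Suppose $L$ is not split, $\rho(L)\le4$, and some component of $L$ is knotted. Then $l=2$ and $\det(L)=4$.
\end{Lemma}

\begin{proof}
Say $K_1$ is knotted, and let $\xi(\mu_1)=1$, $\xi(\mu_2)=0$. A norm-minimizing surface for $\xi$ can be chosen to meet the torus around $K_2$ only in meridians. Capping them off shows that $x(\xi)\ge2g(K_1)-1>0$. By Lemma \ref{lem_norm}, $\mathcal A$ has at least two points. Since $\dim\cH_0(L)\le2$, we conclude that, up to a unit,
$$
\Delta_L=1\pm t_1^{a}t_2^{b},\qquad(a,b)\ne(0,0).
$$
The polynomials $\Delta_L(t,1)$ and $\Delta_L(1,t)$ are not both zero, so $l\neq0$ by \eqref{eq_Torres}. Thus the sign is positive and $l=2$. By \eqref{eq_Torres} again, $\Delta_L(-1,1)=\Delta_L(1,-1)=0$, so $a$ and $b$ are odd. Hence $\det(L)=2|\Delta_L(-1,-1)|=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_classify}]
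The reduced Khovanov homologies of the Hopf link and of $L_{\pm1}=T(2,\pm4)$ are supported on one diagonal, so $X=0$ and the values of $\rho$ are $2$ and $4$. For odd $m\ge3$, we will show in Proposition \ref{prop_module}, independently of this section, that $\rho(L_m)=4$. As an unoriented link, $L_{-m}$ is the mirror image of $L_m$, so it has the same value of $\rho$. Split links have $\rho=0$ \cite{LS}.

It remains to show that a non-split link $L$ with $\rho(L)\le4$ is the Hopf link or some $L_m$. By Corollary \ref{cor_lk}, $l\le2$. Let $A$ be the annulus given by Lemma \ref{lem_annulus}, and let $a_i\ge0$ be the geometric intersection number of $\partial A$ with $\mu_i$. The remaining argument is symmetric in the components, so we assume $a_1\le a_2$. There are three cases.

\medskip
{\bf Case 1.} $a_1=0$. Capping off $A$ with a meridian disk of $K_1$ shows that $K_2$ bounds a disk meeting $K_1$ once. Hence $K_2$ is a meridian of $K_1$ and $l=1$. By Lemma \ref{lem_knotted}, $K_1$ is unknotted, so $L$ is the Hopf link.

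\medskip
{\bf Case 2.} $a_1\ge2$. A regular neighborhood of $N(L)\cup A$ is Seifert fibered over the disk, with exceptional fibers $K_1$ and $K_2$. It is not a solid torus, so its complement in $S^3$ is one. The fiber is not the meridian of this complement, since $S^3$ is not a connected sum of two non-trivial lens spaces. Thus the fibration extends over $S^3$, and its two exceptional fibers form the Hopf link.

\medskip
{\bf Case 3.} $a_1=1$. Then $K_1$ can be isotoped along $A$ to the boundary of a tubular neighborhood of $K_2$. It becomes the cable of $K_2$ that winds $a_2$ times in the longitudinal direction and $\pm l$ times in the meridional direction, where $\gcd(a_2,l)=1$.

Suppose $K_2$ is unknotted. Then $l\neq0$ because $L$ is not split, and $K_1$ is a closed $l$--braid with axis $K_2$. If $l=1$, then $L$ is the Hopf link. If $l=2$, then $L=L_{\pm a_2}$.

Suppose $K_2$ is knotted. By Lemma \ref{lem_knotted} we have $\det(L)=4$ and $l=2$, so $a_2$ is odd. Let $V$ be a larger tubular neighborhood of $K_2$ that contains $L$. Its meridian links $L$ an even number of times, so the exterior of $V$ lifts to two copies of itself in $\Sigma(L)$. The link $L$ is a union of fibers of a Seifert fibration of $V$. Hence the preimage of $V$ is a connected Seifert fibered manifold with two boundary tori, and these tori are incompressible in it. They are also incompressible in the two knot exteriors. By Theorem \ref{thm_HRW} and Lemma \ref{lem_growth},
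$$
5\le\dim\HF(\Sigma(L))\le\rho(L),
$$
which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm_detect}}

We write bi-degrees as $(i,j)$, where $i$ is the homological grading and $j$ is the quantum grading. The reduced homology of the unknot is placed in bi-degree $(0,0)$.

\begin{Lemma}\label{lem_Kh}
Let $m\ge3$ be odd, and orient $L_m$ as a closed braid. Then $\Khr(L_m)$ has a basis consisting of
\begin{align*}
&\mathbf t_i\ \text{ in bi-degree }(i,\,2i+m+2),&&i\in\{0\}\cup\{2,3,\dots,m+2\},\\
&\mathbf s_i\ \text{ in bi-degree }(i,\,2i+m),&&i=4\ \text{ or }\ 6\le i\le m+2.
\end{align*}
\end{Lemma}

\begin{proof}
For $m=3$ this is the known homology of L7n1. For $k\ge4$, resolve one of the first $k$ crossings of $\sigma_1^k\sigma_2\sigma_1^2\sigma_2$. The $0$--resolution is $L_{k-1}$. The $1$--resolution is a diagram of the two-component unlink with $2$ positive and $k+1$ negative crossings. Hence there is an exact triangle relating $\Khr(L_k)$, the group $\Khr(L_{k-1})$ shifted by $(0,1)$, and a space with one generator in each of the bi-degrees $(k+2,3k+5\pm1)$. By induction, the stated basis is an upper bound for $\Khr(L_m)$ in each bi-degree. It has $2m$ elements. On the other hand, $\dim\Kh(T(2,m))=2m$, so \eqref{eq_BS} gives $\dim\Khr(L_m)\ge2m$.
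\end{proof}

To determine $X$, we combine Bar-Natan's deformation \cite{BN} with Ballinger's $E(-1)$ differentials \cite{Bal}. Let $H$ be a variable of bi-degree $(0,-2)$. Recall that the reduced Bar-Natan complex assigns to a resolution the module $\bF[H][x_C]/(x_C^2+Hx_C)$, where $C$ runs over the circles and $x_C=0$ for the circle through $p_1$. A merge sends $1$ to $1$, and a split into $C$ and $C'$ sends $1$ to $x_C+x_{C'}+H$.

\begin{Proposition}\label{prop_deform}
Let $L$ be a two-component link, and put $M=\Khr(L)\otimes\bF[H]$. There are $\bF[H]$--linear operators $\partial=\sum_{r\ge1}\partial_r$ and $\widetilde X=\sum_{r\ge0}X_r$ on $M$, with $\partial^2=0$ and $\partial\widetilde X=\widetilde X\partial$, such that the following hold.
\begin{enumerate}
\item $\partial_r$ has bi-degree $(r,3r-3)$, and $X_r$ has bi-degree $(r,3r-2)$.
\item $(M,\partial_1)$ is homotopy equivalent to the reduced Bar-Natan complex of $L$. Modulo $H$, we have $\partial_1=0$ and $X_0=X$.
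\item The homology of $(M/HM,\partial)$ has dimension $2$, and $\widetilde X$ acts non-trivially on it.
\end{enumerate}
\end{Proposition}

For knots, and modulo $H^2$, this combination of the two deformations appears in the work of Cheng \cite[Section 3]{Che}. The proof below adapts the computation there to links, using variables attached to the regions of the diagram.

\begin{proof}
Take a connected diagram of $L$ with $n$ crossings. Assign a variable to each region, and set the two variables adjacent to $p_1$ equal to zero. Let $W$ be the $n$--dimensional space of linear forms in these variables, and let $P$ be the polynomial ring they generate over $\bF[H]$. For an edge $e$, let $x_e\in W$ be the sum of the two adjacent variables.

Let $f_1,\dots,f_4$ be the variables around a crossing in cyclic order, labeled so that the $0$--resolution joins the regions of $f_1$ and $f_3$. Put
$$
\alpha=f_1+f_3,\qquad\beta=f_2+f_4,\qquad\eta=\alpha+\beta+H.
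$$
Then $\alpha\beta=\sum_kf_kf_{k+1}$ and $\alpha\beta(\alpha+\beta)=\sum_k(f_k+f_{k+1})^3$, with $k\in\bZ/4$. Both sums have one term for each edge at the crossing, and each edge has two ends. Summing over all crossings therefore gives
\begin{equation}\label{eq_potential}
\sum\alpha\beta=0,\qquad\sum\alpha\beta\eta=0.
\end{equation}

To each crossing, associate the free $P$--module on $u_0,v_0,u_1,v_1$ with the operators
\begin{gather*}
Qu_0=\alpha v_0,\quad Qv_0=\beta\eta u_0,\quad Qu_1=\beta v_1,\quad Qv_1=\alpha\eta u_1,\\
Du_0=v_1,\quad Dv_0=\eta u_1,\quad Du_1=Dv_1=0.
\end{gather*}
They satisfy $Q^2=\alpha\beta\eta$, $D^2=0$, and $QD=DQ$. Let $\mathcal C$ be the tensor product of these modules over $P$, and let $Q$ and $D$ now denote the sums of the local operators. By \eqref{eq_potential}, they are commuting differentials on $\mathcal C$. The subscripts $0,1$ decompose $\mathcal C$ into summands $\mathcal C_\epsilon$ indexed by the resolutions $\epsilon\in\{0,1\}^n$. Give $H$ and the region variables weight $2$, give $v_0,v_1$ weight $1$, and give $u_0,u_1$ weight $0$. Then $Q$ raises the weight by $3$, and $D$ raises it by $1$.

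\medskip
{\bf Step 1.} We compute the homology of $(\mathcal C_\epsilon,Q)$. Suppose the resolution has $k$ circles. At the crossing $c$, put $(\ell_c,\ell'_c)=(\alpha,\beta)$ if $\epsilon_c=0$, and $(\ell_c,\ell_c')=(\beta,\alpha)$ otherwise. Let $\Theta$ be the vector space with one basis element $\theta_c$ for each crossing. Identifying $u$ with $\theta_c$ and $v$ with $1$ gives $\mathcal C_\epsilon=P\otimes\bigwedge\Theta$. The operator $Q$ is the sum of two commuting differentials: the contraction with the map $\ell\colon\Theta\to W$ given by $\theta_c\mapsto\ell_c$, and the multiplication by $\sum\ell'_c\eta_c\theta_c$.

The forms $\ell_c$ identify the regions that are joined in the resolution. Hence $\overline W=W/\ell(\Theta)$ has dimension $k-1$. The forms $x_e$ along a circle $C$ have a common image $x_C\in\overline W$, and the $x_C$ of the unmarked circles are a basis. It follows that $Z=\ker\ell$ also has dimension $k-1$. The contraction is a Koszul differential, and its homology is $\overline P\otimes\bigwedge Z$, where $\overline P=P/(\ell_c)$.

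Choose a basis $z_1,\dots,z_{k-1}$ of $Z$. Since $\sum\ell_c\ell'_c=0$ by \eqref{eq_potential}, the image of $\sum\ell'_c\otimes\theta_c$ in $\overline W\otimes\Theta$ lies in $\overline W\otimes Z$. Write it as $\sum y_a\otimes z_a$. Both checkerboard graphs are connected, so the forms $\alpha,\beta$ at all crossings span $W$. Thus the $\ell'_c$ span $\overline W$, and $y_1,\dots,y_{k-1}$ is a basis of $\overline W$. In $\overline P$ we have $\ell'_c\eta_c=(\ell'_c)^2+H\ell'_c$, and the map $y\mapsto y^2+Hy$ is additive. So the second differential acts on $\overline P\otimes\bigwedge Z$ as multiplication by $\sum(y_a^2+Hy_a)z_a$. The coefficients form a regular sequence, and therefore
$$
H_*(\mathcal C_\epsilon,Q)\cong\overline P/(y_a^2+Hy_a)=\bF[H][x_C]/(x_C^2+Hx_C)
$$
as $P$--modules. The generator $g_\epsilon$ corresponds to $z_1\wedge\dots\wedge z_{k-1}$ and has weight $n-k+1$.

\medskip
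{\bf Step 2.} We identify the map induced by $D$ along an edge of the cube. At the corresponding crossing, define a reverse map by $D'u_1=v_0$ and $D'v_1=\eta u_0$. It commutes with $Q$, and its composition with the local map $D$ in either order is multiplication by $\eta$. Label the ends of the edge $\epsilon,\epsilon'$ so that two circles $C,C'$ of $\epsilon$ merge in $\epsilon'$. By the weights, the map from $\epsilon$ to $\epsilon'$ sends $g_\epsilon$ to $0$ or $g_{\epsilon'}$. Since
$$
\eta g_\epsilon=(x_C+x_{C'}+H)g_\epsilon\neq0,
$$
it sends $g_\epsilon$ to $g_{\epsilon'}$, and the opposite map sends $g_{\epsilon'}$ to $(x_C+x_{C'}+H)g_\epsilon$. Hence $(H_*(\mathcal C,Q),D)$ is the reduced Bar-Natan complex. Its bi-grading is induced by the following bi-grading on $\mathcal C$, where $n_\pm$ are the numbers of positive and negative crossings:
$$
i=|\epsilon|-n_-,\qquad j=n-\text{weight}+|\epsilon|+n_+-2n_-.
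$$
The bi-degrees of $D$ and $Q$ are $(1,0)$ and $(0,-3)$.

\medskip
{\bf Step 3.} Both $\mathcal C$ and $H_*(\mathcal C,Q)$ are free over $\bF[H]$. So $(\mathcal C,Q)$ deformation retracts onto its homology over $\bF[H]$, by a homotopy of bi-degree $(0,3)$. We use the homological perturbation lemma to transfer the differential $Q+D$, and the multiplication by $x_e$ for the edge $e$ containing $p_2$. The transferred operators have components of bi-degrees $(r,3r-3)$ with $r\ge1$, and $(r,3r-2)$ with $r\ge0$. Their leading terms are the Bar-Natan differential and the dot at $p_2$.

Next, cancel the components of the Bar-Natan differential that are not divisible by $H$. This is a deformation retraction onto a complex $(M,\partial_1)$ with $\partial_1\equiv0\pmod H$, by a homotopy of bi-degree $(-1,0)$. A second application of the perturbation lemma gives $\partial$ and $\widetilde X$ satisfying (1) and (2). All the sums are finite because $i$ is bounded.

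\medskip
{\bf Step 4.} By construction, the homology in (3) with the action of $\widetilde X$ is the homology of $(\mathcal C/H\mathcal C,Q+D)$ with the action of $x_e$. At each crossing, cancel the component $u_0\mapsto v_1$ of $Q+D$. This is a $P$--linear homotopy equivalence, and it leaves
$$
v_0\longmapsto\eta u_1,\qquad u_1\longmapsto\alpha\beta v_0.
$$
These formulas are symmetric in $\alpha$ and $\beta$. Hence the ungraded homology and the action of $x_e$ are invariant under crossing changes, and it suffices to prove (3) for a diagram of the unlink. In that case $M/HM$ has dimension $2$ and is supported in $i=0$, so $\partial=0$ and $\widetilde X=X\ne0$.
\end{proof}

The Jones polynomial $V_L$, and hence the Khovanov homology, determines the number of components of $L$. For a two-component link it also determines the linking number, because the skein relation gives $V_L'(1)=-3\lk(K_1,K_2)$.

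\begin{Proposition}\label{prop_module}
Let $m\ge3$ be odd, and orient $L_m$ as a closed braid. If $\Kh(L)\cong\Kh(L_m)$ as bi-graded vector spaces, then $L$ has two components, and $\rho(L)=4$ for either ordering of them.
\end{Proposition}

\begin{proof}
The link $L$ has two components and linking number $2$, and $\Khr(L)$ has a basis $\mathbf t_i,\mathbf s_i$ as in Lemma \ref{lem_Kh}. By the gradings, $X\mathbf s_i=0$, and $X\mathbf t_i$ is either $0$ or $\mathbf s_i$. We will show that $X\mathbf t_i=\mathbf s_i$ whenever $\mathbf s_i$ exists. Then $X$ has rank $m-2$, and $\rho(L)=2m-2(m-2)=4$.

Let $M,\partial,\widetilde X$ be given by Proposition \ref{prop_deform}, and write $M=M_{\rm ev}\oplus M_{\rm odd}$ according to the parity of $i$. All the quantum gradings of $M$ have the same parity. Hence $\partial_r=0$ for even $r$, and $X_r=0$ for odd $r$.

We first consider $\partial_1$. By \cite{Tur}, the homology of $(M,\partial_1)$ over the field $\bF(H)$ has one generator in degree $i=0$ and one in degree $i=2\lk(K_1,K_2)=4$. The ranks of $M$ in degrees $0,1,\dots,m+2$ are
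$$
1,\ 0,\ 1,\ 1,\ 2,\ 1,\ 2,\ 2,\ \dots,\ 2.
$$
Counting from the left, we find that over $\bF(H)$ the map $\partial_1$ vanishes in odd degrees and sends $M_{\rm ev}$ onto $M_{\rm odd}$. Moreover, it is an isomorphism from degree $i$ to degree $i+1$ for each even $i$ with $6\le i\le m+1$. For such an $i$, the gradings and the congruence $\partial_1\equiv0\pmod H$ show that
$$
\partial_1\mathbf t_i\in\bF\cdot H\mathbf t_{i+1},\qquad\partial_1\mathbf s_i\in\bF\cdot H\mathbf s_{i+1}+\bF\cdot H^2\mathbf t_{i+1}.
$$
Let $b$ be the operator on $\Khr(L)$ defined by $\partial_1\equiv Hb\pmod{H^2}$. We conclude that
\begin{equation}\label{eq_b}
b\,\mathbf t_i=\mathbf t_{i+1},\qquad b\,\mathbf s_i=\mathbf s_{i+1}\qquad(i\text{ even},\ 6\le i\le m+1).
\end{equation}

The map $\partial_1$ is the leading term of $\partial$ for the filtration by $i$. So $\partial\colon M_{\rm ev}\to M_{\rm odd}$ is also surjective over $\bF(H)$. Since $\partial^2=0$ and $M$ is free over $\bF[H]$, this implies
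\begin{equation}\label{eq_odd}
\partial(M_{\rm odd})=0.
\end{equation}

For the rest of the proof we work in $M/HM$, where $\partial=\partial_3+\partial_5+\cdots$. The elements $\mathbf t_{m+1}$ and $\mathbf s_{m+1}$ are cycles because the maximal homological degree is $m+2$. By \eqref{eq_odd}, there are no non-zero boundaries in even degrees. So by Proposition \ref{prop_deform}(3), these two elements span the space of even cycles and form a basis of the homology. The operators $X_r$ with $r\ge2$ vanish on them for degree reasons. Since $\widetilde X$ acts non-trivially on the homology, we obtain
\begin{equation}\label{eq_top}
X\mathbf t_{m+1}=\mathbf s_{m+1}.
\end{equation}
It also follows that $\partial\mathbf t_i\neq0$ for even $i\le m-1$. The operator $\partial_r$ raises $j-2i$ by $r-3$, and the $\mathbf t_i$ have the maximal value of $j-2i$. Therefore
\begin{equation}\label{eq_d3}
\partial_3\mathbf t_i=\mathbf t_{i+3}\qquad(i\text{ even},\ 0\le i\le m-1).
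\end{equation}

The components of homological degrees $1$ and $3$ in the identity $\partial\widetilde X=\widetilde X\partial$ on $M$ are
$$
[\partial_1,X_0]=0,\qquad[\partial_3,X_0]+[\partial_1,X_2]=0.
$$
Reducing the first modulo $H^2$ and the second modulo $H$ shows that $X$ commutes with $b$ and $\partial_3$ on $\Khr(L)$.

By \eqref{eq_b}, if $i\ge6$ is even and $X\mathbf t_i=\mathbf s_i$, then $X\mathbf t_{i+1}=\mathbf s_{i+1}$. In that case \eqref{eq_d3} gives
$$
\partial_3X\mathbf t_{i-2}=X\partial_3\mathbf t_{i-2}=X\mathbf t_{i+1}\neq0,
$$
so $X\mathbf t_{i-2}=\mathbf s_{i-2}$. Starting from \eqref{eq_top}, a descending induction on $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_detect}]
Suppose $L$ has the Khovanov homology of $L_m$ with some orientation. Then $L$ has two components, and the two links have the same linking number. Taking the mirror image negates the bi-grading, and reversing one component shifts the bi-grading by an amount that depends only on the linking number. Applying these operations to both links, we may assume that $m\ge3$ and that $L_m$ is oriented as a closed braid.

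By Proposition \ref{prop_module} and Theorem \ref{thm_classify}, $L$ is isotopic to $L_{m'}$ as an unoriented link for some odd $m'$. Both links have linking number $2$, and $L_{m'}$ is isotopic to its reverse because its braid word is conjugate to the reversed word. So $L$ is isotopic to $L_{m'}$ as an oriented link. The dimension of $\Khr(L_{m'})$ is $2|m'|$ for $|m'|\ge3$ and $4$ for $|m'|=1$, hence $m'=\pm m$.

The link $L_{-m}$ is obtained from the mirror image of $L_m$ by reversing one component, which raises the homological grading by $4$. By Lemma \ref{lem_Kh}, $\Khr(L_{-m})$ is non-zero in homological degree $2-m<0$, while $\Khr(L_m)$ vanishes in negative degrees. Therefore $m'=m$.
\end{proof}

\end{document}
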